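\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\drad}{\mathsf{drad}}
\newcommand{\OPT}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}

\title{The Computational Price of Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hierarchical clustering is an $\alpha$-approximation if, for every $k$, its level with $k$ clusters is within a factor $\alpha$ of the best $k$-clustering. Arutyunova and R\"oglin determined the best factor attainable with unlimited running time: it is $3+2\sqrt2\approx5.83$ for the diameter and the radius, and $4$ for the discrete radius. The best factor known in polynomial time is $8$ for all three objectives, and they asked whether improving it is NP-hard.

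We answer this question for each objective. For the diameter, and for the radius in $\ell_\infty$, we raise the lower bound for polynomial-time algorithms from $3+2\sqrt2$ to the optimal value $8$, assuming $\mathrm P\ne\mathrm{NP}$. We also show that the known randomized factor $2e$ is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For the discrete radius, and for the radius in explicitly given finite metrics, the answer is the opposite: we give a polynomial-time algorithm whose factor is a constant slightly below $8$.
\end{abstract}

\section{Introduction}

Clustering problems ask for a partition of a data set into groups of similar points. When the number of groups is not known in advance, one often computes a hierarchical clustering, that is, a nested sequence of partitions with one level for each number $k$ of clusters. Its quality can be measured by comparing each level with an optimal $k$-clustering and taking the worst ratio. We study this measure when the cost of a clustering is the largest diameter, radius or discrete radius of a cluster.

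There are two obstacles to a small ratio. Optimal clusterings for different $k$ need not be nested, and each of them is hard to compute. Separately, both are well understood. The second costs a factor of $2$. The loss caused by the first is the \emph{price of hierarchy}, which Arutyunova and R\"oglin~\cite{AR} showed to be $3+2\sqrt2$ for diameter and radius and $4$ for discrete radius. An efficient algorithm faces both obstacles at once. Here the best known factor has been $8$ since the work of Charikar et al.~\cite{CCFM} and of Dasgupta and Long~\cite{DL}. Whether it is NP-hard to do better is posed as an open problem in~\cite{AR}.

\subparagraph*{Related work.}
The algorithms in~\cite{CCFM,DL} merge clusters at distance thresholds that double from round to round. With randomized thresholds, the expected cost of each level is at most $2e\approx5.44$ times the optimum. Das and Kenyon-Mathieu~\cite{DM} showed that the analysis of the deterministic algorithms is tight. Mondal~\cite{M} claimed a $6$-approximation for the discrete radius, but a counterexample to this claim is given in~\cite{AR}.

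Without a bound on the running time, Gro{\ss}wendt~\cite{G} derived the factor $4$ for the discrete radius from the framework of Lin et al.~\cite{LNRW}. The factor $3+2\sqrt2$ is due to~\cite{AR} and, for the radius, independently to Bock~\cite{B}. To our knowledge, the matching lower bounds of~\cite{AR} have also been the best lower bounds for polynomial-time algorithms. More recently, Nikoleit et al.~\cite{NANR} proved that the price of hierarchy for $k$-median is at least the golden ratio, and Kozma~\cite{K} proved that nesting the center sets of $k$-center, rather than the partitions, has price exactly $2$.

The constants $8$ and $2e$ are twice the optimal deterministic and randomized ratios of online bidding, a problem that Chrobak et al.~\cite{CKNY} used to study incremental medians.

\subparagraph*{Our results.}
The table lists the best factor of a deterministic polynomial-time algorithm, assuming $\mathrm P\neq\mathrm{NP}$.
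\begin{center}
\begin{tabular}{lll}
\hline
objective & previously & this paper\\
\hline
diameter & in $[3+2\sqrt2,\,8]$ & exactly $8$\\
radius, centers anywhere in $\ell_\infty$ & in $[3+2\sqrt2,\,8]$ & exactly $8$\\
radius, explicit finite metric & in $[3+2\sqrt2,\,8]$ & at most $8-10^{-50}$\\
discrete radius & in $[4,\,8]$ & at most $8-10^{-50}$\\
\hline
\end{tabular}
\end{center}
Our main result is the lower bound in the first two rows (Theorem~\ref{thm:lower}), together with its randomized counterpart $2e$. It builds on the layered instance of~\cite{AR} and on the kernels and anchors used there. That instance cannot carry a reduction, because each layer is exponentially larger than the one before. We shrink it to polynomial size, plant a clique cover problem in every layer, and show that any hierarchy with ratio at most $8-\epsilon$ reveals a large clique.

The upper bound in the last two rows (Theorem~\ref{thm:upper}) is of qualitative interest only, since the gain is tiny and the running time has huge constants. It shows that the lower bound of $8$ does not extend to these objectives.

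\section{Preliminaries}

We use the notation of~\cite{AR}. An instance $(\X,\PP,d)$ is a metric space $(\X,d)$ with a finite set $\PP\subseteq\X$ of points to be clustered. For $C\subseteq\PP$ let
\[
\diam(C)=\max_{p,p'\in C}d(p,p'),\quad \rad(C)=\min_{c\in\X}\max_{p\in C}d(c,p),\quad \drad(C)=\min_{c\in C}\max_{p\in C}d(c,p).
\]
A \emph{$k$-clustering} partitions $\PP$ into at most $k$ clusters, and its cost is the largest cost of a cluster. We write $\OPT_k$ for an optimal one, and $B(c,r)$ for the closed ball of radius $r$ around $c$ in $\X$. All input numbers are rational.

\begin{definition}
A \emph{hierarchical clustering} is a sequence $(\Ht_{|\PP|},\dots,\Ht_1)$ in which $\Ht_k$ is a $k$-clustering and, for $k>1$, each cluster of $\Ht_k$ lies in a cluster of $\Ht_{k-1}$. It is an \emph{$\alpha$-approximation} if $\cost(\Ht_k)\le\alpha\cdot\cost(\OPT_k)$ for all $k$. A randomized algorithm has \emph{expected factor} $\alpha$ if $\mathbb E[\cost(\Ht_k)]\le\alpha\cdot\cost(\OPT_k)$ for all instances and all $k$.
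\end{definition}

Our source of hardness is Zuckerman's derandomization of a theorem of Feige and Kilian~\cite{FK}.

\begin{theorem}[\cite{Z}]\label{thm:Z}
For every $\delta>0$ it is NP-hard to approximate the chromatic number of an $n$-vertex graph within a factor $n^{1-\delta}$.
\end{theorem}

By complementation, the same holds for the least number of cliques that cover the vertices.

\section{An Upper Bound for Hierarchical $k$-Center}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\cost=\drad$, or let $\cost=\rad$ and let $\X$ be finite and given by its distance matrix. Then an $(8-10^{-50})$-approximate hierarchical clustering can be computed in deterministic polynomial time.
\end{theorem}

The doubling algorithm has clusters of radius up to $2t$ when its threshold is $t$. We show that within every bounded range of scales, one of three local modifications pushes this radius to $(2-\mu)t$ for a constant $\mu>0$. The saving suffices to reach the next such scale at a ratio below $8$. For $\cost=\drad$ we put $\X=\PP$. We fix the constants
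\[
h=2^{74},\quad m=8h,\quad \lambda=2^{1/m},\quad\gamma=\lambda^h=2^{1/8},\quad \mu=\frac1{4m},\quad\nu=\frac1{(41m)^2}.
\]
Note that $1/\lambda\le1-2\mu$, $\gamma<1.091$ and $10^{-50}<\nu<\mu$. The integer powers of $\lambda$ are called \emph{grid points}.

We first need a computable lower bound on the number of clusters. A set is \emph{$t$-separated} if its pairwise distances exceed $t$. A \emph{$t$-net} of $Y$ is a maximal $t$-separated subset of $Y$. Every point of $Y$ is within distance $t$ of such a net, and every $t$-separated subset of $Y$ extends to one.

The \emph{$t$-components} are the connected components of the graph on $\PP$ that joins points at distance at most $4t$. A \emph{fractional cover} of a $t$-component $K$ is a weighting $x\colon\X\to\mathbb R_{\ge0}$ with $x(B(p,t/2))\ge1$ for all $p\in K$. Let $q_K$ be the least total weight of a fractional cover, rounded up. We call $K$ \emph{simple} if $q_K=1$. In this case $K$ lies in the ball of radius $t/2$ around any point in the support of an optimal cover. Put
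\[
q(t)=\sum_Kq_K,\qquad v(t)=\sum_{K\text{ not simple}}q_K .
\]
Both numbers can be computed by linear programming, and there are $q(t)-v(t)$ simple components.

\begin{lemma}\label{lem:q}
The function $q$ is non-increasing, and for all $t>0$:
\begin{enumerate}
\item every $t$-separated subset of a $t$-component $K$ has at most $q_K$ points;
\item at least $q(t)$ balls of radius $t/2$ are needed to cover $\PP$;
\item $v(t)\le2(q(t)-q(32t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $t$ grows, components merge, and the sum of their fractional covers is a cover of their union. This gives monotonicity. The balls of radius $t/2$ around $t$-separated points are disjoint, which gives~1. A ball of radius $t/2$ meets at most one component, which gives~2.

For 3, let $K$ be non-simple, $Y$ a $t$-net of $K$, and $Y'$ a $12t$-net of $Y$. If $|Y|\ge2$, then by connectivity each point of $Y$ has another point of $Y$ within distance $t+4t+t$. The balls of radius $6t$ around $Y'$ are disjoint, so $|Y'|\le\max\{1,|Y|/2\}\le q_K/2$. The balls of radius $13t$ around $Y'$ cover $K$. Using one ball for each simple component, we get $q(32t)\le q(t)-v(t)/2$ from~2.
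\end{proof}

\begin{definition}
A \emph{stage} is a clustering $\C$ together with a \emph{time} $a>0$ such that $|\C|\le q(a)$. A step from a stage $(\C,a)$ to a stage $(\C',a')$ is \emph{cheap} if every cluster of $\C$ lies in a cluster of $\C'$ and $\cost(\C')\le(4-\nu)a$.
\end{definition}

We will pass from the singletons to one cluster by cheap steps. Each cluster has a \emph{representative}, which is one of its own points. The \emph{reach} of a clustering is the largest distance from a point to its representative. It bounds both $\rad$ and $\drad$. To \emph{move} a representative $z$ to a set $Y$ of representatives means to merge the cluster of $z$ into that of a nearest $y\in Y$, which keeps $y$ as its representative. By Lemma~\ref{lem:q}, a clustering with $t$-separated representatives is a stage at time $t$.

Slightly accelerated doubling, a familiar device in online bidding, lets us arrive at any prescribed scale.

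\begin{lemma}\label{lem:approach}
Let $(\C,a)$ be a stage with set of representatives $Y$ and reach at most $(2-\mu)a$. Let $2^{40m+1}\le b/a\le2^{41m+1}$, and let $Z$ be a $b$-net of $Y$. Then at most $41m$ cheap steps lead to a stage at time $b$ with representatives $Z$ and reach at most $(2-\nu)b$.
\end{lemma}
\begin{proof}
Scale so that $a=1$. Write $b=2^JF$ with $2\le F<4$ and an integer $J\in[40m,41m]$. The function $f(j)=1+Fj/J-j^2/J^2$ increases on $[0,J]$ from $1$ to $F$. Put $t_j=2^jf(j)$, and choose $Z=Y_J\subseteq\dots\subseteq Y_1\subseteq Y$ such that $Y_j$ is a $t_j$-net of $Y$. Step $j$ moves all representatives to $Y_j$ and ends at time $t_j$. We claim that the reach afterwards is at most
\[
R_j=2^{j+1}\big(f(j-1)-2/J^2\big).
\]
Indeed, $R_0\ge2(1-5/J)\ge2-\mu$, and $f(j)+f(j-2)=2f(j-1)-2/J^2$ gives $R_j=R_{j-1}+t_j$. Since $f\le4$ on $[0,J]$, we obtain $R_j\le(4-2/J^2)t_{j-1}$ for $1\le j\le J$ and $R_J\le(2-1/J^2)b$. Finally, $1/J^2\ge\nu$.
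\end{proof}

If we assign a stage the slightly earlier time $t/\lambda$ or $t/\gamma$ instead of $t$, it may have
\[
\sigma(t)=q(t/\lambda)-q(t)\qquad\text{or}\qquad\tau(t)=q(t/\gamma)-q(t)
\]
additional clusters. The next definition lists three situations in which this is worthwhile. Let
\[
\Gamma(t)=v(t)\Big(2+\ln\Big(1+\frac{q(t/4)-q(t)}{v(t)}\Big)\Big),
\]
with $\Gamma(t)=0$ if $v(t)=0$.

\begin{definition}
A grid point $b$ is \emph{favorable} if one of the following holds:
\begin{itemize}
\item[(F1)] $\sigma(2\lambda b)\le\tau(4\lambda b)$;
\item[(F2)] $\Gamma(4b)\le\tau(4b)\le\sigma(2b)$;
\item[(F3)] $v(2b)\le\sigma(2b)$ and $v(2b)^2\le\sigma(2b)\,\sigma(16b)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:gain}
Let $(\C,a)$, $Y$ and $b$ be as in Lemma~\ref{lem:approach}, and let $b$ be favorable. Then a bounded number of cheap steps lead to a stage whose time $a'\ge b$ is a grid point and whose reach is at most $(2-\mu)a'$.
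\end{lemma}
\begin{proof}
Scale so that $b=1$. In each case we first use Lemma~\ref{lem:approach} to arrive at time $1$ with reach at most $2-\nu$ and with a $1$-net $Z$ of $Y$ as representatives. The net is arbitrary unless we specify it.

\medskip\noindent\textbf{Case (F1): a few merges postpone a doubling step.}
Let $c=2\lambda$. Choose $Z_{4c}\subseteq Z_{2c}\subseteq Z_c\subseteq Z_2$, where $Z_t$ is a $t$-net of $Z$, and make five steps.
\begin{enumerate}
\item Move all representatives to $Z_2$. The reach is at most $4-\nu$, and the new time is $2$.
\item Move $\max\{0,|Z_2|-q(c)\}$ points of $Z_2\setminus Z_c$ to $Z_c$, which is possible because $|Z_c|\le q(c)$. \emph{Mark} the points that receive them. At most $q(2)-q(c)=\sigma(c)$ points are marked. The reach is at most $4+c$, and at most $4$ for unmarked clusters. The new time is $c$.
\item Move the unmarked representatives to $Z_{2c}$. The reach is at most $4+2c$. By (F1) at most $q(2c)+\sigma(c)\le q(2c/\gamma)$ clusters remain, so we may take $2c/\gamma$ as the new time.
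\item Move the marked representatives outside $Z_{2c}$ directly to $Z_{4c}$. The reach is at most $4+5c\le7c$, and it is still at most $4+2c$ for representatives outside $Z_{4c}$. The new time is $2c$.
\item Move all representatives to $Z_{4c}$. The reach is at most $4+6c$, and the new time is $a'=4c$.
\end{enumerate}
The ratios of reach to previous time are at most $4-\nu$, $2+\lambda$, $2+2/\lambda$, $3.5\gamma$ and $3+1/\lambda$, so all steps are cheap. Moreover, $(4+6c)/a'=(3+1/\lambda)/2\le2-\mu$.

\medskip\noindent\textbf{Case (F2): greedy covering is affordable.}
Write $v=v(4)$ and $\Delta=q(1)-q(4)$. For each simple $4$-component $K$ fix $c_K\in\X$ with $K\subseteq B(c_K,2)$. For any $1$-net $Z$ of $Y$, let $Z^*$ be its part in the non-simple $4$-components. Adding one point from each simple component keeps $Z^*$ $1$-separated, so $|Z^*|\le v+\Delta$.

Cover $Z^*$ greedily by balls of radius $2$, and let $O$ be the set of their centers. If $v=0$, then $O$ is empty. Otherwise we use the standard analysis~\cite{L}. As $Z^*$ has a fractional cover of weight at most $v$, each ball covers at least a $1/v$ fraction of the remaining points. After $\lceil v\ln(1+\Delta/v)\rceil$ balls at most $v$ points remain. Hence $|O|\le\Gamma(4)\le\tau(4)$. Together with the points $c_K$ we have at most $q(4)+\tau(4)=q(4/\gamma)$ centers, and we put $a'=4/\gamma$.

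For $\cost=\rad$, assign each point of $Z$ to one of these centers within distance $2$, and merge the clusters with the same center. The cost is at most $4-\nu$, so the step is cheap. Each new cluster keeps one of its old representatives. The reach is then at most $6<1.7a'$.

For $\cost=\drad$ the centers have to lie in their own clusters, so we choose $Z$ with care. Every point of $\X=\PP$ is within $2a\le0.01$ of $Y$. Pick $y_K\in Y$ within $0.01$ of $c_K$. Then $y_K\in K$, so these points are $16$-separated. Let $Z_2$ be a $2$-net of $Y$ containing all $y_K$, and let $Z$ be a $1$-net of $Y$ containing $Z_2$. Compute $O$ for this $Z$, and form $O'$ by replacing each point of $O$ with a point of $Z$ within distance $1.01$. Make two steps.
\begin{enumerate}
\item Move all representatives to $Z_2\cup O'$. The reach is at most $4-\nu$. By (F2) there are at most $q(2)+\sigma(2)$ clusters, and the new time is $2/\lambda$.
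\item Move all representatives to the set consisting of $O'$ and the points $y_K$. Each travels at most $3.01$, so the reach is at most $7.01$. The new time is $a'$.
\end{enumerate}
Both steps are cheap, and $7.01<1.92a'$.

\medskip\noindent\textbf{Case (F3): one level can be cut along the next.}
Write $v=v(2)$. Put $\Lambda=\sigma(2)/v\ge1$ if $v>0$, and $\Lambda=1$ otherwise. By (F3), $\Lambda v\le\sigma(2)$ and $v/\Lambda\le\sigma(16)$. Let $x$ be the sum of optimal fractional covers of the $2$-components. Call $z\in Z$ \emph{heavy} if $x(B(z,7))>\Lambda$, and \emph{light} otherwise.

Distinct $2$-components are more than $8$ apart, and each cover is supported within distance $1$ of its component. So only the cover of the component of $z$ contributes to $x(B(z,7))$. In particular, heavy points lie in non-simple components. Choose $H_{14}\subseteq H_{7.6}\subseteq H_{3.9}\subseteq H_2$, where $H_t$ is a $t$-net of the set of heavy points. Then $|H_2|\le v$. The balls of radius $7$ around $H_{14}$ are disjoint, so $|H_{14}|\le v/\Lambda\le\sigma(16)$.

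Extend $H_{3.9}$ to a $3.9$-net $Z'$ of $Z$, and extend $H_{7.6}$ to a $7.6$-net $Z''$ of $Z'$. Assign each light point to a nearest $y\in Z'$, and let $V_y$ be the set assigned to $y$. Let $S_y$ be a $2$-net of $V_y$, chosen to contain $y$ if $y$ is light, and let $S=\bigcup_yS_y$. We claim that
\begin{equation}\label{eq:cut}
|S|+|H_2|\le q(2/\lambda).
\end{equation}
A simple component has diameter at most $2$, so it contains at most one point of $Z'$ and at most one point of $S$. Next, consider a ball of radius $1$ that contains some $z\in S$. It contains at most one point of each $S_y$, and if it contains one, then $d(z,y)\le5.9$. For these $y$ the balls $B(y,1)$ are disjoint, lie in $B(z,7)$, and have weight at least $1$. Since $z$ is light, there are at most $\Lambda$ of them. Thus every ball of radius $1$ contains at most $\Lambda$ points of $S$. Summing $x(B(z,1))\ge1$ over the points $z\in S$ in non-simple components shows that there are at most $\Lambda v$ such points. Hence $|S|+|H_2|\le(q(2)-v)+\Lambda v+v$, which proves~\eqref{eq:cut}.

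Call a point of $\PP$ \emph{light-born} if its representative at time $1$ is light. Make four steps.
\begin{enumerate}
\item Move the heavy points to $H_2$ and the points of each $V_y$ to $S_y$. The reach is at most $4-\nu$. By~\eqref{eq:cut} we may take $2/\lambda$ as the new time.
\item Move $H_2$ to $H_{3.9}$, and merge the clusters represented by $S_y$ into that of $y$, for each $y\in Z'$. The representatives are now $Z'$, the reach is at most $7.9$, and the new time is $3.9$. Since $V_y\subseteq B(y,3.9)$, light-born points are within $5.9$ of their representative.
\item Move the heavy representatives to $H_{7.6}$ and the light ones to $Z''$. The reach is at most $15.5$, and the new time is $7.6$. Heavy representatives have only been moved to heavy ones. So a cluster with a light representative contains only light-born points and has reach at most $13.5$.
\item Move the heavy representatives to $H_{14}$, and the light ones to a $16$-net of the set of light representatives. The reach is at most $15.5+14=13.5+16=29.5$. At most $q(16)+\sigma(16)$ clusters remain, and the new time is $a'=16/\lambda$.
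\end{enumerate}
The ratios $7.9\lambda/2$, $15.5/3.9$ and $29.5/7.6$ are below $3.98$, so all steps are cheap. Finally, $29.5<1.85a'$.
\end{proof}

\begin{lemma}\label{lem:exists}
For every grid point $b_0$, the interval $[b_0,2^mb_0]$ contains a favorable grid point.
\end{lemma}

This is a statement about the integer sequences $q$ and $v$, and we prove it in Appendix~\ref{app}. Roughly, if (F1) always fails, then $q$ grows quickly towards small scales. If (F2) always fails as well, it grows like a tower of exponentials, and this forces (F3).

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with the singletons, and take as time the largest grid point below the minimum distance in $\PP$. This is a stage of reach $0$. Apply Lemmas~\ref{lem:exists} and~\ref{lem:gain} repeatedly. In each round the algorithm tries the three constructions at each of the $m^2+1$ candidate grid points, and it keeps one for which the bounds on size, cost and reach hold. All thresholds lie in the fixed number field $\mathbb Q(\lambda)$, so they can be compared exactly in polynomial time. Each round at least doubles the time, and $q(t)=1$ for $t\ge2\diam(\PP)$. Hence one cluster remains after polynomially many rounds.

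Let $\Ht_k$ be the first clustering in the resulting sequence that has at most $k$ clusters. Unless it is the initial one, it is reached by a cheap step from a stage $(\C,a)$ with $q(a)\ge|\C|>k$. Lemma~\ref{lem:q} gives $\cost(\OPT_k)>a/2$, and so $\cost(\Ht_k)\le(4-\nu)a\le(8-2\nu)\cost(\OPT_k)$.
\end{proof}

\section{A Lower Bound for Polynomial-Time Algorithms}

The algorithm above optimizes over an explicit list of centers. We now show that the factor $8$ is optimal for the two objectives that come without such a list.

\begin{theorem}\label{thm:lower}
Let $\cost=\diam$, or let $\cost=\rad$ and $\X=(\mathbb R^D,\ell_\infty)$ with $D$ part of the input. Let $\epsilon>0$.
\begin{enumerate}
\item Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm computes an $(8-\epsilon)$-approximate hierarchical clustering on every instance.
\item Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm has expected factor $2e-\epsilon$.
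\end{enumerate}
\end{theorem}

Both bounds are matched by~\cite{CCFM,DL}. It suffices to treat the diameter. Indeed, $p\mapsto(d(p,z))_{z\in\PP}$ embeds $\PP$ isometrically into $\ell_\infty$, where the radius of every finite set is half its diameter.

We proceed in three steps. We first turn a graph $G$ into a clustering instance. We then show that every hierarchical clustering of this instance either exhibits a large clique of $G$ or has levels of large diameter. Finally we compare these diameters with the optimum.

\subsection{Construction of the Instance}

Fix a rational $\beta>1$ and an integer $L\ge1$. They will depend only on $\epsilon$. Let $g=\lceil2\sum_{\ell=1}^L\beta^\ell\rceil$, and define the constants
\[
s_0=0,\qquad T_\ell=2(s_{\ell-1}+1),\qquad s_\ell=s_{\ell-1}+2g(T_\ell+1)\qquad(1\le\ell\le L).
\]

Let $G=(V,E)$ be a graph with $n\ge2$ vertices. For each $\ell$ choose a prime $p_\ell\in[n^{T_\ell},2n^{T_\ell}]$ and a surjection $\pi_\ell\colon\mathbb F_{p_\ell}\to V^{T_\ell}$ whose fibers have size at most $2$. Two elements of $\mathbb F_{p_\ell}$ are \emph{compatible} if, in each of the $T_\ell$ positions, their images are equal or adjacent in $G$. Put
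\[
\Q_\ell=\mathbb F_{p_\ell}^{2g},\qquad\PP_\ell=\Q_1\times\dots\times\Q_\ell,\qquad N_\ell=|\PP_\ell|,
\]
where $\PP_0$ consists of the empty tuple. By induction $N_\ell\le n^{s_\ell}$. In particular $N_{\ell-1}\le p_\ell$, so we can fix an injection $\phi_\ell\colon\PP_{\ell-1}\to\mathbb F_{p_\ell}$. We give each $u\in\PP_{\ell-1}$ the \emph{direction}
\[
\xi_u=\big(1,\phi_\ell(u),\phi_\ell(u)^2,\dots,\phi_\ell(u)^{2g-1}\big)\in\Q_\ell .
\]
By Vandermonde's determinant, any $2g$ or fewer directions in $\Q_\ell$ are linearly independent. In~\cite{AR} each prefix $u$ has a coordinate axis of its own. Taking directions from the moment curve instead, as in Wenger's graphs without certain short cycles~\cite{W}, keeps the dimension constant.

The point set is $\PP=\PP_L$, of size $N=N_L$. Two points $x,x'$ are joined by an \emph{$\ell$-edge}, of length $\beta^\ell$, if
\begin{itemize}
\item they differ in coordinate $\ell$ and in no other coordinate,
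\item $x'_\ell-x_\ell$ is a multiple of $\xi_u$, where $u=(x_1,\dots,x_{\ell-1})$ is the \emph{prefix} of the edge, and
\item the first entries of $x_\ell$ and $x'_\ell$ are compatible.
\end{itemize}
Let $d$ be the minimum of $g$ and the shortest-path distance. This is a metric on $\PP$, and it can be computed in time polynomial in $n$. We take $\X=\PP$, so from now on $\rad$ refers to centers in $\PP$. The levels of interest are
\[
k_j=\big\lfloor N/n^{T_j/2}\big\rfloor\qquad(1\le j\le L).
\]
They satisfy $k_1\ge\dots\ge k_L\ge1$ and $k_jN_{j-1}\le N/n$.

\begin{lemma}\label{lem:opt}
If $V$ can be covered by at most $\sqrt n$ cliques, then $\diam(\OPT_{k_j})\le\beta^j$ for all $j$.
\end{lemma}
\begin{proof}
Products of these cliques, pulled back by $\pi_j$, cover $\mathbb F_{p_j}$ by at most $n^{T_j/2}$ sets of pairwise compatible elements. For each choice of the coordinates other than $x_j$, partition $\Q_j$ into affine lines of direction $\xi_{(x_1,\dots,x_{j-1})}$. This partitions $\PP$ into $N/p_j$ lines. The first entry of $x_j$ maps each line bijectively to $\mathbb F_{p_j}$. So each line splits into at most $n^{T_j/2}$ sets whose points are pairwise joined by $j$-edges. In total there are at most $N/n^{T_j/2}$ sets.
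\end{proof}

Call $y,y'\in\Q_\ell$ \emph{linked} if $y'-y$ is a nonzero multiple of some direction and their first entries are compatible. Call them \emph{unlinked} if they are distinct and not linked. For $x\in\PP$ and $u\in\PP_{\ell-1}$ write $x[u]=(u,x_\ell,\dots,x_L)$. The next lemma says that all short paths that change coordinate $\ell$ from $y$ to $y'$ pass through one common prefix.

\begin{lemma}\label{lem:dist}
Let $y,y'\in\Q_\ell$ be distinct. Put $c=1$ if they are linked and $c=2$ otherwise. There is $u\in\PP_{\ell-1}$ such that all $x,x'\in\PP$ with $x_\ell=y$ and $x'_\ell=y'$ satisfy
\[
d(x,x')\ge\min\big\{g,\ d(x,x[u])+c\beta^\ell+d(x',x'[u])\big\}.
\]
\end{lemma}
\begin{proof}
By linear independence, $y'-y$ has at most one representation as a combination of at most $g$ distinct directions with nonzero coefficients. If it has one, let $\xi_u$ be a direction that occurs in it. Otherwise let $u$ be arbitrary.

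Suppose $d(x,x')<g$, and take a shortest path from $x$ to $x'$. It has fewer than $g$ edges, and the changes along its $\ell$-edges add up to $y'-y$. So the representation exists, and the path contains an $\ell$-edge with prefix $u$.

Consider the $i$-edges with $i<\ell$ that come before this edge. They transform the first $\ell-1$ coordinates of $x$ into $u$. The existence of such an edge does not depend on the coordinates $\ell,\dots,L$. Performing the same changes with those coordinates held at $x_\ell,\dots,x_L$ therefore gives a walk from $x$ to $x[u]$. Hence these edges have total length at least $d(x,x[u])$. In the same way, the later $i$-edges with $i<\ell$ have total length at least $d(x',x'[u])$. Finally, if the path has only one $\ell$-edge, then $y$ and $y'$ are linked. So the $\ell$-edges contribute at least $c\beta^\ell$.
\end{proof}

The \emph{height} of a nonempty set $K\subseteq\PP$ is the largest coordinate in which two of its points differ, and it is $0$ for a singleton. A set of height at most $\ell$ has at most $N_\ell$ points.

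\begin{lemma}\label{lem:union}
Let $K,K'$ be sets of height less than $\ell$ whose $\ell$-th coordinates $y,y'$ are unlinked. Suppose that both have radius at least $R\ge0$ and that $2(R+\beta^\ell)\le g$. Then
\[
\rad(K\cup K')\ge R+\beta^\ell\qquad\text{and}\qquad\diam(K\cup K')\ge2(R+\beta^\ell).
\]
\end{lemma}
\begin{proof}
For any $u\in\PP_{\ell-1}$, the point $x[u]$ is the same for all $x\in K$. So some $x\in K$ has $d(x,x[u])\ge R$, and likewise for $K'$. Lemma~\ref{lem:dist} for $y,y'$ now gives the bound on the diameter. For the radius, let $z\in\PP$. By symmetry we may assume $z_\ell\ne y$. Lemma~\ref{lem:dist} for $y,z_\ell$ then gives $x\in K$ with $d(x,z)\ge R+\beta^\ell$.
\end{proof}

\subsection{Structure of Hierarchical Clusterings}

Fix a hierarchical clustering $(\Ht_N,\dots,\Ht_1)$ and write $\Delta_j=\diam(\Ht_{k_j})$, so that $\Delta_1\le\dots\le\Delta_L$. As in~\cite{AR}, we track subsets of the clusters, called kernels. Their heights correspond to the anchors of~\cite{AR}. The new ingredient is a thinning step, which undoes every merge that uses only linked pairs.

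\begin{definition}\label{def:kernel}
The \emph{kernels of round $0$} are the singletons. For $1\le j\le L$, consider each cluster of $\Ht_{k_j}$ that contains a kernel of round $j-1$, and let $U$ be the union of all such kernels in it. Repeat the following, where $\ell$ is the current height of $U$.
\begin{enumerate}
\item If $\ell<j$, discard $U$ and stop.
\item Otherwise, if two points of $U$ have unlinked $\ell$-th coordinates, declare $U$ a \emph{kernel of round $j$} and stop.
\item Otherwise the elements of $A=\{x_\ell\mid x\in U\}$ are pairwise linked. Keep only the points of $U$ with one most frequent value of $x_\ell$. We call this a \emph{thinning of width $|A|$}.
\end{enumerate}
\end{definition}

A thinning lowers the height, so each $U$ is thinned at most $L$ times. A kernel of round $j$ has height at least $j$. Moreover, $U$ always remains a union of whole kernels of round $j-1$. To see this, note that a kernel of height $\ell\ge1$ contains two points with unlinked $\ell$-th coordinates. Hence in a thinning all kernels inside $U$ have height less than $\ell$, and each is kept or removed entirely.

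Put $\eta=1/(2L^2T_L)$ and $\omega=2n^{\eta T_L}$.

\begin{lemma}\label{lem:clique}
If $n$ is sufficiently large and there is no kernel of round $L$, then a clique of $G$ with more than $n^\eta$ vertices can be found from the hierarchical clustering in polynomial time.
\end{lemma}
\begin{proof}
Suppose first that all thinnings have width at most $\omega$. Let $W_j$ be the number of points in kernels of round $j$. Each $U$ retains at least an $\omega^{-L}$ fraction of its points until it is discarded or declared a kernel. In round $j$ at most $k_j$ sets are discarded, each with at most $N_{j-1}$ points. Thus $W_j\ge\omega^{-L}W_{j-1}-N/n$. For large $n$ this gives
\[
W_L\ge\frac N{\omega^{L^2}}-\frac{LN}n=N\Big(\frac1{2^{L^2}\sqrt n}-\frac Ln\Big)>0,
\]
a contradiction.

So the procedure of Definition~\ref{def:kernel} finds a set $A\subseteq\Q_\ell$ of more than $\omega$ pairwise linked vectors. Their first entries are pairwise compatible. They are also distinct, because every direction has first entry $1$. Applying $\pi_\ell$ gives more than $n^{\eta T_\ell}$ different tuples in $V^{T_\ell}$. In each of the $T_\ell$ positions the entries of these tuples form a clique, and one of these cliques has more than $n^\eta$ vertices.
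\end{proof}

\begin{lemma}\label{lem:chain}
For every kernel $K$ there are integers $0=\ell_0<\ell_1<\dots<\ell_r$, where $\ell_r$ is the height of $K$, such that the sums $R_t=\sum_{i=1}^t\beta^{\ell_i}$ satisfy $\rad(K)\ge R_r$ and
\begin{equation}\label{eq:chain}
\Delta_{\ell_{t-1}+1}\ge2R_t\qquad\text{for all }1\le t\le r.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the round $j$ of $K$. For $j=0$ take $r=0$. Let $j\ge1$, and let $\ell$ be the height of $K$. If $K$ contains a kernel of round $j-1$ and height $\ell$, then the sequence of that kernel also works for $K$.

Otherwise all kernels of round $j-1$ in $K$ have height less than $\ell$, and two of them, $K'$ and $K''$, have unlinked $\ell$-th coordinates. Let $R'\le R''$ be the final sums of their sequences, and append $\ell$ to the sequence of $K'$. The choice of $g$ ensures $2(R'+\beta^\ell)\le g$. Lemma~\ref{lem:union} gives $\rad(K)\ge R'+\beta^\ell$ and $\Delta_j\ge\diam(K)\ge2(R'+\beta^\ell)$. The height $\ell'$ of $K'$ satisfies $j-1\le\ell'<\ell$, so $\Delta_{\ell'+1}\ge\Delta_j$. This proves the one new inequality in~\eqref{eq:chain}.
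\end{proof}

\subsection{Comparison to the Optimum}

The inequalities~\eqref{eq:chain} describe an online bidding strategy with bids $\beta^{\ell_t}$ in which every bid is paid twice. In the corresponding bound of~\cite{AR} the latest bid is paid only once, which accounts for the difference between $3+2\sqrt2$ and $8$. The next lemma is a finite form of the known lower bounds $4$ and $e$ for online bidding (see~\cite{CKNY}). We include a proof. Put $\Delta_j=\Delta_L$ for $j>L$, and let
\[
\Phi=(\beta-1)\sum_{j\ge1}\beta^{-j}\Delta_j .
\]

\begin{lemma}\label{lem:bid}
Suppose that there is a kernel of round $L$.
\begin{enumerate}
\item Let $\alpha>0$ and $c=\alpha\beta/2<4$. If $\Delta_j\le\alpha\beta^j$ for all $j\le L$, then $\beta^L\le4^{1+\ln4/\ln(4/c)}$.
\item $\Phi\ge2eL\ln\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel has height $L$, so Lemma~\ref{lem:chain} gives a sequence with $\ell_r=L$.

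For the first claim, \eqref{eq:chain} yields $R_t\le c\beta^{\ell_{t-1}}$. In particular $\beta^{\ell_t}\le4\beta^{\ell_{t-1}}$, and so $\beta^L\le4^r$. For $t\ge2$ we have $R_t\le c(R_{t-1}-R_{t-2})$. The quotients $z_t=R_t/R_{t-1}>1$ thus satisfy $z_2\le c$ and, for $t\ge3$,
\[
z_t\le c(1-1/z_{t-1})\le(c/4)z_{t-1}.
\]
Hence $1\le4(c/4)^{r-1}$, that is, $r\le1+\ln4/\ln(4/c)$.

For the second claim, \eqref{eq:chain} and monotonicity give $\Delta_j\ge2\sum_{t:\,\ell_{t-1}<j}\beta^{\ell_t}$. Exchanging the sums and using $z\ge e\ln z$, we get
\[
\Phi\ge2\sum_{t=1}^r\beta^{\ell_t-\ell_{t-1}}\ge2e\sum_{t=1}^r(\ell_t-\ell_{t-1})\ln\beta=2eL\ln\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that a polynomial-time algorithm achieves a factor $\alpha<8$. Choose $\beta>1$ with $\alpha\beta<8$, and then choose $L$ so large that the conclusion of Lemma~\ref{lem:bid}(1) is false. Let $G$ be a sufficiently large graph on $n$ vertices that can be covered by at most $\sqrt n$ cliques, and run the algorithm on its instance. Lemma~\ref{lem:opt} gives $\Delta_j\le\alpha\beta^j$ for all $j\le L$, so there is no kernel of round $L$. By Lemma~\ref{lem:clique} we find a clique with more than $n^\eta$ vertices.

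Now take an arbitrary large graph on $n$ vertices. As long as $n'\ge\sqrt n$ vertices remain, apply this procedure to the remaining graph and delete the clique it finds. Stop if it fails to find a clique with more than $(n')^\eta$ vertices. Cover the remaining vertices by singletons. If the optimal cover has at most $n^{1/4}$ cliques, then no call fails, because $n^{1/4}\le\sqrt{n'}$. In this case we use at most $n^{1-\eta/2}+\sqrt n$ cliques. Otherwise our cover is trivially within a factor $n^{3/4}$ of the optimum. For large $n$ we have an $n^{1-\eta/3}$-approximation, and Theorem~\ref{thm:Z} implies $\mathrm P=\mathrm{NP}$.

Suppose next that a randomized polynomial-time algorithm has expected factor $\alpha<2e$. Choose $\beta$ close to $1$ and then $L$ large, so that
\[
\theta=\frac{\alpha((\beta-1)L+1)}{2eL\ln\beta}<1.
\]
If $G$ can be covered by at most $\sqrt n$ cliques, Lemma~\ref{lem:opt} gives $\mathbb E[\Phi]\le\alpha((\beta-1)L+1)$. By Lemma~\ref{lem:bid}(2) and Markov's inequality, a kernel of round $L$ exists with probability at most $\theta$. So the procedure finds a clique with more than $n^\eta$ vertices with probability at least $1-\theta$. We repeat each call in the covering algorithm $n$ times. This gives an $n^{1-\eta/3}$-approximation with probability at least $1-n\theta^n$, and hence $\mathrm{NP}\subseteq\mathrm{BPP}$.
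\end{proof}

\section{Conclusions and Open Problems}

For the diameter and for the radius in $\ell_\infty$, a $(3+2\sqrt2)$-approximate hierarchy always exists, but the best factors that can be computed efficiently are exactly $8$ and, in expectation, $2e$, under the stated complexity assumptions. When the centers come from an explicit list, the factor $8$ can be beaten.

We have not determined the best factor in the latter case. It lies in $[4,\,8-10^{-50}]$ for the discrete radius and in $[3+2\sqrt2,\,8-10^{-50}]$ for the radius, where the lower bounds are those of~\cite{AR}. In particular, we do not know whether the price of hierarchy can be attained in polynomial time for these two problems. Our reduction does not help here, because it depends on large clusters of small cost being hard to find, while the largest ball of a given radius can be found by inspection.

\appendix
\section{On the Existence of Favorable Scales}\label{app}

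\begin{proof}[Proof of Lemma~\ref{lem:exists}]
We use the notation of Section~\ref{sec:upper}. Scale so that $b_0=1$, put $U=2^m$, and suppose that no grid point in $[1,U]$ is favorable. All arguments of $q,v,\sigma,\tau$ below are grid points. For $t\le U$ let
\[
E(t)=q(t)-q(U)=\sum_{s\in(t,U]}\sigma(s).
\]
By Lemma~\ref{lem:q}, $v(t)\le2E(t)$ for $t\le U/32$.

\medskip\noindent\textbf{Part 1: consequences of the failure of (F1).} For $2<t\le U$ we have
\begin{equation}\label{eq:F1}
\sigma(t)>\tau(2t)=\sum_{i=0}^{h-1}\sigma(2t\lambda^{-i}).
\end{equation}
In particular $\sigma(U)\ge1$, so $E(t)\ge1$ for $t<U$. Sum~\eqref{eq:F1} over the grid points in $(t,U]$. Each $\sigma(s)$ with $s\in(2t,U]$ appears $h$ times on the right, so
\begin{equation}\label{eq:growth}
E(t)\ge hE(2t)\qquad\text{for }2\le t\le U/2.
\end{equation}
Iterating~\eqref{eq:F1} gives $\sigma(t)\ge\sum_{i=0}^{r(h-1)}\sigma(2^rt\lambda^{-i})$ whenever $t>2$ and $2^rt\le U$. We take $r=9$ and use $9(h-1)\ge m-1$ and~\eqref{eq:growth}. With $E_*=E(U/32)$ this yields
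\begin{equation}\label{eq:shell}
\sigma(t)\ge E(256t)-E(512t)\ge E(256t)/2\ge E_*/2\qquad\text{for }2<t\le64.
\end{equation}

\medskip\noindent\textbf{Part 2: consequences of the failure of (F2).} Let $8\le t\le U/32$. By~\eqref{eq:F1} we have $\tau(t)<\sigma(t/2)$, so the failure of (F2) at $t/4$ means $\tau(t)<\Gamma(t)$. The expression defining $\Gamma(t)$ increases with $v(t)$, and $v(t)\le2E(t)$. Therefore $\Gamma(t)\le2E(t)\big(2+\ln(E(t/4)/E(t))\big)$, and
\begin{equation}\label{eq:F2}
\frac{E(t/\gamma)}{E(t)}\le5+2\ln\frac{E(t/4)}{E(t)}.
\end{equation}
For $2\le i\le m-5$ put $D_i=\ln(E(2^{i-1})/E(2^i))$ and $M_i=\max\{D_i,\dots,D_{m-5}\}$. By~\eqref{eq:growth}, $D_i\ge\ln h>51$. For $4\le i\le m-5$ we multiply~\eqref{eq:F2} over $t=2^i\gamma^{-r}$ with $r=0,\dots,7$ and obtain
\[
e^{D_i/8}\le5+2(D_{i-2}+D_{i-1}+D_i).
\]
So $\max\{D_{i-2},D_{i-1}\}\ge\psi(D_i)$, where $\psi(z)=(e^{z/8}-5-2z)/4$. For $z\ge51$ we have $\psi(z)\ge2z$. Applying this at an index where $M_i$ is attained, we get
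\[
M_{i-2}\ge\psi(M_i)\ge2M_i\qquad\text{for }4\le i\le m-5.
\]
It follows that
\begin{equation}\label{eq:tower}
M_4\ge2^{(m-10)/2}\ge m^2,\qquad\sum_{i=4}^{m-5}D_i\le4M_4,\qquad M_2\ge\psi(M_4).
\end{equation}

\medskip\noindent\textbf{Part 3: consequences of the failure of (F3).} Let $2<t\le8$. Since (F3) fails at $t/2$, either $\sigma(t)<2E(t)$ or $\sigma(t)\sigma(8t)<4E(t)^2$. By~\eqref{eq:shell} and $E(t)\ge E_*$, both cases give $\sigma(t)\le8E(t)^2/E_*$. Thus
\[
E(t/\lambda)=E(t)+\sigma(t)\le9E(t)^2/E_*.
\]
For $f(t)=\ln(9E(t)/E_*)$ this reads $f(t/\lambda)\le2f(t)$. There are $2m$ grid steps from $8$ down to $2$, so~\eqref{eq:tower} gives
\[
\psi(M_4)\le M_2\le f(2)\le4^mf(8)=4^m\Big(\ln9+\sum_{i=4}^{m-5}D_i\Big)\le5\cdot4^mM_4 .
\]
However, for $z\ge m^2$ we have $e^{z/16}\ge4^m$ and $e^{z/16}>40z$, and hence $\psi(z)\ge e^{z/8}/8>5\cdot4^mz$. Since $M_4\ge m^2$, this is a contradiction.
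\end{proof}

\end{document}
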